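# POSITIVITY OF THE ODD FROBENIUS-SCHUR INDICATORS FOR THE DRINFELD DOUBLE OF THE SYMMETRIC GROUP

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite group and let $D(G)$ be its Drinfeld double over $\mathbb C$. Kashina, Mason and Montgomery proved in [KMM, Theorem 6.3] that every simple $D(S_n)$-module has Frobenius-Schur indicator 1, and this was extended to all finite real reflection groups in [GM]. The indicator is the case $m=2$ of a sequence of invariants $\nu_m$ [KSZ]. For the group $S_n$ itself, Scharf [Sc] showed that every $\nu_m$ is nonnegative, and it is conjectured that the same holds for $D(S_n)$. The indicators of $D(S_n)$ are known to be integers [IMM], [E]. Their nonnegativity was checked by computer for $n\le 10$ by Courter [C], and for $n\le 18$ by Schauenburg [Sch]. As far as we know, it has not been proved for all $n$ for any $m\geq 3$.

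In this paper we prove the conjecture for all $n$ and all odd $m$. We also obtain the same result for the alternating groups. For even $m\ge 4$ we prove only a special case, and the conjecture remains open there.

The proof passes to a plethystic logarithm, as in the symmetric function approach to Scharf's theorem [T]. The exponential formula over subgroups of finite index which we use is familiar from permutation orbifolds [B]. The logarithm is a sum over branched covers of the sphere. We compare it with a sum of linear characters of their automorphism groups, obtained from the transfer and modelled on those of Scharf. The difference is then absorbed by covers with few symmetries.

The simple $D(G)$-modules are indexed by pairs $(g,\chi)$, where $g\in G$ is taken up to conjugacy and $\chi$ is an irreducible character of the centralizer $C(g)$. Fix $m\geq 1$ and put
$$N_g(z)=|\{(x,y)\in G\times G \mid x^m=y^m=z,\ yx^{-1}=g\}|.$$
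This is a class function on $C(g)$, and it vanishes outside $C(g)$. We rely on the following facts.

**Theorem 1.1.** (1) [KSZ, 7.4], [IMM, Section 2] $N_g=\sum_\chi \nu_m(g,\chi)\chi$.

(2) [IMM, Theorem 6.1] *If $G=S_n$, then every $\nu_m(g,\chi)$ is an integer.*

Our main result is:

**Theorem 1.2.** *Let $m$ be odd. Then for every $n$, every simple $D(S_n)$-module $V$ has $\nu_m(V)\ge 0$. Equivalently, $N_g$ is a sum of irreducible characters of $C(g)$ for every $g\in S_n$.*

Throughout, $T_r=\frac1r\mathbb Z/\mathbb Z$, and $|a|$ is the order of a group element $a$. A subscript $p$ on an integer, a group element or a homomorphism to $T_r$ denotes its $p$-part. A class function is *positive* if it is a nonnegative real combination of irreducible characters. In Sections 2 and 3, $m$ is arbitrary.

## 2. Commuting pairs and branched covers

Let $R$ be the algebra of formal linear combinations of isomorphism classes $[g,z]$ of finite sets with an ordered pair of commuting permutations. It is graded by the size of the set, and the product is disjoint union. For $g\in S_n$ and a class function $\varphi$ on $C(g)$, put
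$$\mathrm{ch}(g,\varphi)=\frac1{|C(g)|}\sum_{z\in C(g)}\varphi(z)[g,z].$$
The elements $\mathrm{ch}(g,\chi)$, with $\chi$ irreducible and $g$ up to conjugacy, form a basis in degree $n$. We call an element of $R$ *positive*, or *integral*, if its coefficients in this basis are nonnegative, or integers. The coefficient of $\mathrm{ch}(g,\overline\chi)$ in $[g,z]$ is $\chi(z)$. This has two consequences.

(2.1) If $A\le C(g)$ and $\rho$ is a positive function on $A$, then $\sum_{z\in A}\rho(z)[g,z]$ is positive.

(2.2) If $a\geq\sum|a_i|$, then all coefficients of $a[g,1]+\sum a_i[g,z_i]$ have nonnegative real part.

Define an algebra map $\psi_j:R\to R$ as follows. Take $j$ copies of the set, let $g$ act on each copy, and replace $z$ by the map which shifts the copies cyclically and applies $z$ on passing from the last copy to the first. Then $\psi_i\psi_j=\psi_{ij}$. For $f$ without constant term put $\mathrm{Exp}(f)=\exp\sum_{j\geq1}\psi_j(f)/j$. Let
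$$Z=\sum_{n\ge0}\sum_g\mathrm{ch}(g,N_g)=\sum_{n\geq 0}\frac1{n!}\sum_{\substack{x,y\in S_n\\ x^m=y^m}}[yx^{-1},x^m],$$
where $g$ runs over the classes of $S_n$. Define $L=\sum_{n\ge1} L_n$ by $Z=\mathrm{Exp}(L)$.

**Lemma 2.3.** *If all coefficients of $L$ have nonnegative real part, then $Z$ is positive.*

*Proof.* The product $\mathrm{ch}(g,\varphi)\mathrm{ch}(g',\varphi')$ corresponds to the character induced from $C(g)\times C(g')$. If $\varphi$ is the character of a module $M$, the usual cycle index computation shows that the $k$th term of $\mathrm{Exp}(\mathrm{ch}(g,\varphi))$ corresponds to the module induced from the $C(g)\wr S_k$-module $M^{\otimes k}$. Hence $\mathrm{Exp}$ preserves the property of being both positive and integral.

Now $Z_n-L_n$ is the part of degree $n$ of $\mathrm{Exp}(L_1+\dots+L_{n-1})$, and $Z$ is integral by Theorem 1.1. By induction every $L_n$ is integral, and so positive. Therefore $Z$ is positive. □

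Let $\Delta=\langle x,y\mid x^m=y^m=1\rangle$ and $t=yx^{-1}$. Unless stated otherwise, subgroups of $\Delta$ have finite index. We write $N(H)$ for the normalizer of $H$ in $\Delta$.

A subgroup $H$ determines a closed oriented surface $S_H$, which covers the sphere with monodromies $x,y^{-1},t$ at three points. The points over the first two are the *vertices*, and those over the third are the *faces*. Let $a_v$ and $a_f$ be the local degrees at a vertex $v$ and a face $f$, and put $o_v=m/a_v$. If $S_H$ has genus $\gamma$, then $H$ has the standard presentation
$$H=\Big\langle \alpha_i,\beta_i\ (i\le\gamma),\ c_v,\ d_f\ \Big|\ c_v^{o_v}=1,\ \prod[\alpha_i,\beta_i]\prod c_v\prod d_f=1\Big\rangle. \tag{2.4}$$
Here $c_v$ is conjugate in $\Delta$ to $x^{a_v}$ or $y^{-a_v}$, and $d_f$ is conjugate to $t^{a_f}$. Every element of finite order in $H$ is $H$-conjugate to a power of some $c_v$. Every conjugate of a power of $t$ lying in $H$ is $H$-conjugate to a power of some $d_f$.

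The group $N(H)/H$ acts faithfully on $S_H$ with cyclic point stabilizers, and the stabilizer of a vertex has order dividing $m$. The local degrees of the vertices of either kind add up to $[\Delta:H]$. Thus, with signs according to the kind,
$$\sum_v\pm\frac1{o_v}=0. \tag{2.5}$$
For a prime $p$, let $W_p(H)$ be the set of vertices with $p\mid o_v$.

**Lemma 2.6.** *Suppose that $W=W_p(H)$ is not empty.*

*(1) $|W|\ge2$.*

*(2) Suppose that $H\le N$ and that $W$ lies over a single vertex $v$ of $S_N$. Then $S_N$ has a vertex $w\ne v$ with $(o_w)_p\ge(o_v)_p$, and $(o_w)_p$ divides every ramification index of $S_H\to S_N$ over $w$.*

*(3) If $N(H)$ is transitive on $W$, then $p$ divides $|W|$.*

*Proof.* By (2.5), the maximum of $(o_v)_p$ is attained at least twice. This gives (1). Applied to $N$ it gives the vertex $w$ in (2), and the last assertion of (2) holds because no vertex over $w$ lies in $W$. In (3) the vertices of $W$ all contribute the same term $\pm1/o$ to (2.5), so $|W|/o$ is $p$-integral. □

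## 3. A formula for the logarithm

For $P\in\mathrm{Hom}(H,T_r)$, let $[H,P]_r\in R$ be the class of the set $\Delta\times_HT_r$, with $t$ as first permutation and translation by $1/r$ as second. This class depends only on $H$, $r$ and the values $P(d_f)$. Moreover $\psi_j[H,P]_r=[H,P]_{jr}$.

The coprimality condition in the next lemma, and the cancellation in its proof, also occur in the integrality proofs of [IMM] and [E].

**Lemma 3.1.** *We have*
$$\log Z=\sum_H\sum_r\frac1{r[\Delta:H]}\sum_{P\in\mathrm{Hom}(H,T_r)}[H,P]_r,$$
*where $r$ runs over the positive integers prime to all the $o_v$ of $H$.*

*Proof.* Let $\Gamma=\langle x,y\mid x^m=y^m\rangle$ and $\zeta=x^m$, so that $\Delta=\Gamma/\langle\zeta\rangle$. By the exponential formula, $\log Z$ is the sum over the subgroups $J$ of finite index in $\Gamma$ of $[\Gamma:J]^{-1}$ times the class of $(t,\zeta)$ acting on $\Gamma/J$.

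Let $H$ be the image of $J$ in $\Delta$, let $\tilde H=J\langle\zeta\rangle$, and let $r=[\tilde H:J]$. For given $H$ and $r$, the possible $J$ are the kernels of the homomorphisms $Q:\tilde H\to T_r$ with $Q(\zeta)=1/r$.

Lift the generators (2.4) to $\tilde H$, choosing conjugates of $x^{a_v}$, $y^{-a_v}$ and $t^{a_f}$ for $c_v$ and $d_f$. Then $\tilde c_v^{\,o_v}=\zeta^{\pm1}$. The long relation still holds, as one sees by applying the map $\Gamma\to\mathbb Z$ which sends $x$ and $y$ to 1. Hence $Q$ exists if and only if $r$ is prime to all $o_v$.

In that case $\sum_v Q(\tilde c_v)=0$ by (2.5), so there is such a homomorphism $Q_0$ which vanishes on all $\tilde d_f$. Then $P=Q-Q_0$ runs through $\mathrm{Hom}(H,T_r)$, and the class of $\Gamma/\ker Q$ is $[H,P]_r$. □

Put $A_K=N(K)/K$. The triples $(H,r,P)$ with $P$ onto $T_r$ correspond bijectively to the pairs $(K,z)$ with $z\in A_K$, by
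$$K=\ker P,\qquad H/K=\langle z\rangle,\qquad P(z)=1/r.$$
We identify the two. We write $[K,z]=[H,P]_r$; this is the class of $\Delta/K$ with $t$ acting on the left and $z$ on the right.

Let $V_p(H)$ be the space of homomorphisms $H\to T_p$ which vanish on all $d_f$. By (2.4):

(3.2) Evaluation at the $c_v$ maps $V_p(H)$ onto the space of functions $W_p(H)\to T_p$ with sum zero.

Given $(K,z)=(H,r,P)$, let $\pi$ be the set of primes $p\mid r$ with $W_p(H)\neq\emptyset$. For $p\in\pi$ put $\mathcal A_p=P_p+V_p(H)$. The nonzero elements of $\mathcal A_p$ all have order $r_p$. The *packet* $\mathcal P$ of $(K,z)$ consists of the pairs obtained by letting $P_p$ range over $\mathcal A_p\setminus\{0\}$ for each $p\in\pi$, with the other components fixed. All its members have the same class, which we call $[\mathcal P]$. Put
$$\varepsilon(\mathcal P)=\begin{cases}(-1)^{|\pi|}&\text{if }0\in\mathcal A_p\text{ for all }p\in\pi,\\ 0&\text{otherwise.}\end{cases}$$
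In particular $\varepsilon(\mathcal P)=1$ if $\pi$ is empty.

**Proposition 3.3.** *$nL_n=\sum\varepsilon(\mathcal P)[\mathcal P]$, where the sum is over the packets with $[\Delta:K]=n$.*

*Proof.* We have $L=\sum_j\mu(j)\psi_j(\log Z)/j$. By Lemma 3.1, a triple $(H,r,P)$ with $r[\Delta:H]=n$, where $P$ need not be onto, contributes to $nL_n$ with weight $\sum\mu(j)$. Here $j$ runs over the divisors of $r$ such that $(r/j)P=0$ and $r/j$ is prime to all $o_v$.

This weight is a product over the primes $p\mid r$. If $W_p(H)$ is empty, the factor is 1 when $P_p$ has order $r_p$, and 0 otherwise. If $W_p(H)$ is not empty, the factor is $-1$ when $r_p=p$ and $P_p=0$, and 0 otherwise. Since $V_p(H)\ne0$ in the second case, the triples of nonzero weight correspond bijectively to the packets with $\varepsilon\neq0$, and have the same classes. □

Let $(K,z)=(H,r,P)$ and $p\mid r$. We write $H^{(p)}=\ker(pP)$ for the preimage in $H$ of the subgroup of order $p$ of $\langle z\rangle$. Every element of order $p$ in $H$ lies in $H^{(p)}$. Hence $W_p(H^{(p)})$ is the set of all vertices over $W_p(H)$. Note that $H^{(p)}$ does not change when $P_p$ alone varies in $\mathcal A_p\setminus\{0\}$.

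## 4. Characters from the transfer

In this section and the next, $m$ is odd. Thus the primes in $\pi$ are odd, and an involution of $N(H)/H$ fixes no vertex.

If $C$ is a cyclic subgroup of a finite group $G$, the transfer $\mathrm{Ver}^G_C:G\to C$ is given by
$$\mathrm{Ver}^G_C(b)=\prod_{s\in C\backslash G/\langle b\rangle}sb^{n(s)}s^{-1},$$
where $n(s)$ is the least positive integer for which the factor lies in $C$.

**Lemma 4.1.** *If $a$ and $b$ are $p$-elements of $G$, then $\mathrm{Ver}^G_{\langle a\rangle}(b)$ and $\mathrm{Ver}^G_{\langle b\rangle}(a)$ have the same order.*

*Proof.* Neither order changes if we conjugate $b$, or replace $a$ and $b$ by other generators of the same subgroups. So we may assume that $I=\langle a\rangle\cap\langle b\rangle$ is largest among the groups $\langle a\rangle\cap s\langle b\rangle s^{-1}$, and that $a^{|a|/|I|}=b^{|b|/|I|}=u$.

For $s\in G$ let $u_s=u^{p^i}$, with $i$ minimal such that $s$ normalizes $\langle u^{p^i}\rangle$. Then $\langle a\rangle\cap s\langle b\rangle s^{-1}=\langle u_s\rangle$. The double coset of $s$ has $|a||b|/|u_s|$ elements, and it contributes the factor $su_ss^{-1}$. Hence
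$$\mathrm{Ver}^G_{\langle a\rangle}(b)=\prod_{w\in I}w^{n_w},\qquad n_w=\frac{|w|\cdot|\{s\in G\mid su_ss^{-1}=w\}|}{|a||b|}.$$
This expression is symmetric in $a$ and $b$. □

For $\theta\in\mathbb Q/\mathbb Z$ of $p$-power order, let $\eta(\theta)$ be the average of the Galois conjugates of $e^{2\pi i\theta}$. It equals $1$, $-1/(p-1)$ or $0$ according as $\theta$ has order $1$, order $p$, or larger order. Its sum over any coset of $T_p$ is zero.

**Lemma 4.2.** *Let $U=H'/K$ be a subgroup of order $p$ of $A_K$, and let $N=N(K)\cap N(H')$. Let $\kappa:W_p(H')\to\mathbb Z$ be $N$-invariant. Then there is a positive function $\rho$ on $A_K$ with the following properties.*

*(1) $\rho(z)=1$ if $\langle z\rangle$ contains no conjugate of $U$.*

*(2) If $U\le\langle z\rangle$ and $(K,z)=(H,r,P)$, then $\rho(z)=\eta(\theta(z))$, where $\theta(z)=\sum_{v\in W_p(H)}\kappa(v)P_p(c_v)$.*

*Proof.* In (2) we have $H'\le H\le N$, so $\kappa$ descends to $S_H$ and to $S_N$. Let $G=N/K$, the normalizer of $U$ in $A_K$. Form the product of the elements $c_w^{\kappa(w)}\in N$ over the vertices $w$ of $S_N$ below $W_p(H')$, and let $\xi$ be the $p$-part of its image in $G$.

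The transfer of $c_w$ to $H/[H,H]$ is the product of the $c_v$ with $v$ over $w$. Hence $\theta(z)=P(\mathrm{Ver}^G_{\langle z\rangle}(\xi))$. By transitivity of the transfer, this has the same order as $\mathrm{Ver}^G_{\langle z_p\rangle}(\xi)$.

If $U\not\le\langle\xi\rangle$, then no $G$-conjugate of $\langle\xi\rangle$ meets $\langle z_p\rangle$ nontrivially. So $\theta(z)=0$, and we take $\rho=1$.

Otherwise let $\lambda$ be the composite of $\mathrm{Ver}^{A_K}_{\langle\xi\rangle}$ with a faithful character of $\langle\xi\rangle$. Then $\lambda(z)=\lambda(z_p)$, and a double coset $\langle\xi\rangle s\langle z_p\rangle$ can contribute only if $U\le s\langle z_p\rangle s^{-1}$. In case (1) this gives $\lambda(z)=1$. In case (2) only $s\in G$ contribute, so $\lambda(z)$ has the same order as $\theta(z)$ by Lemma 4.1. Take $\rho$ to be the average of the Galois conjugates of $\lambda$. □

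**Definition 4.3.** Let $W=W_p(H)$ be nonempty, and put $B=N(H)/H$. We call $H$ *narrow at $p$* if one of the following holds:

(a) $p=3$ and $B$ is not transitive on $W$;

(b) $p=3$, $B$ is transitive on $W$, and the stabilizer of a vertex of $W$ is a normal subgroup of order prime to 3;

(c) $p\ge5$, $|W|\le4$, and $B$ has exactly two orbits on $W$.

Otherwise $H$ is *wide at $p$*. A prime $p\in\pi$ is *narrow*, or *wide*, for $(K,z)$ if $H^{(p)}$ is narrow, or wide, at $p$.

We call a function on $\mathcal A_p$ *balanced* if its values lie in $[-1/(p-1),1]$, their sum is zero, and its value at $0$ is 1 when $0\in\mathcal A_p$. By (3.2), for every nonempty proper subset $O$ of $W_p(H)$, the function
$$P_p\longmapsto\eta\Big(\sum_{v\in O}P_p(c_v)\Big) \tag{4.4}$$
is balanced.

**Proposition 4.5.** *To each $K$, and each conjugacy class of subgroups $U\le A_K$ of prime order $p$ whose preimage is narrow at $p$, one can attach a positive function $\rho_U$ on $A_K$ so that the following hold.*

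*(1) $\rho_U(z)=1$ if $\langle z\rangle$ contains no conjugate of $U$.*

*(2) Let $p$ be narrow for $(K,z)=(H,r,P)$, and let $U=H^{(p)}/K$. There is a balanced function $\varphi_p$ on $\mathcal A_p$ such that $\rho_U(z)=\varphi_p(P_p)$ holds for all the pairs obtained by varying $P_p$ alone in $\mathcal A_p\setminus\{0\}$.*

*(3) If $p\ge5$, then $\varphi_p$ depends only on $H$ and $\mathcal A_p$.*

*Proof.* Let $H'$ be the preimage of $U$, and put $W=W_p(H')$ and $B=N(H')/H'$.

In cases (a) and (c), apply Lemma 4.2 to the characteristic function of each $B$-orbit on $W$, and let $\rho_U$ be the average of the results. Then $\varphi_p$ is the average of the functions (4.4), as $O$ runs over the images in $W_p(H)$ of the $B$-orbits. This gives (1) and (2).

For (3) we show that in case (c) the two sets $O$ are determined by $H$. This is clear if $|W_p(H)|=2$, so assume that $|W_p(H)|>2$. Vertex stabilizers have odd order, so the orbits on $W$ have sizes $1,3$ or $2,2$. In the first case $B$ is cyclic. In the second, $H/H'$ lies in a vertex stabilizer, which is cyclic of index 2 in $B$. In both cases $H/H'$ is normal in $B$ and acts trivially on $W$. So $N(H')\le N(H)$ and $|W_p(H)|=4$. By Lemma 2.6(3), $N(H)$ is not transitive on $W_p(H)$, and therefore the sets $O$ are its orbits.

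Now consider case (b). Let $C$ be the vertex stabilizer, so that $B/C$ acts regularly on $W$. By Lemma 2.6(2), there is an element $\omega\in N(H')\setminus H'$ of order 3. Fix $v_0\in W$. The triples
$$(\beta v_0,\ \beta\omega v_0,\ \beta\omega^2v_0),\qquad\beta\in B,$$
form a $B$-invariant partition of $W$ into cyclically ordered triples. We make this choice once for each conjugacy class of subgroups $H'$.

Choose $\tau:H'\to T_3\cong\mathbb Z/3$ with kernel $K$, and give the vertex $v$ the label $\tau(c_v)$. On each triple define $\kappa$ as follows.

- If the three labels are equal, then $\kappa=0$.
- If exactly two are equal, then $\kappa$ is 1 at the remaining vertex and 0 elsewhere.
- If they are distinct, then $\kappa$ is 1 at the vertex following the label 0, and 0 elsewhere.

This rule is unchanged when $\tau$ is replaced by $-\tau$. So $\kappa$ is invariant under $N(K)\cap N(H')$, and Lemma 4.2 gives $\rho_U$.

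Let $F_0$ be the sum over a triple of $\kappa$ times the label. Among the nine labellings with a given sum, $F_0$ takes each value three times. Indeed, for sum 0 it is $0$ on the constant labellings, and is $1$ and $2$ on the rotations of $(0,1,2)$ and $(0,2,1)$. For sum 1 it is $1,2,0$ on the rotations of $(0,0,1)$, $(1,1,2)$, $(2,2,0)$. The case of sum 2 follows by changing signs.

Let $U\le\langle z\rangle$, so that $H'=H^{(3)}$. Suppose that an element of $H/H'$ preserves a triple and rotates it. Since $|C|$ is prime to 3, Sylow's theorem shows that its 3-part generates a conjugate of the image of $\langle\omega\rangle$ in $B$. Then a conjugate of $\omega$ lies in $H$, and hence in $H'$, a contradiction. So the triples descend to a partition of $W_3(H)$ into cyclically ordered triples.

Take $\tau=P|_{H'}$. The label of a vertex over $v\in W_3(H)$ is $eP_3(c_v)$, where $e=|C\cap H/H'|$ is prime to 3. Thus $P_3(c_v)\in T_3$, and $\theta(z)$ is the sum of the values of $F_0$ on the triples of $W_3(H)$, labelled by the $P_3(c_v)$. This formula also makes sense for $P_3=0$, where it gives $0$. By (3.2), as $P_3$ ranges over $\mathcal A_3$, the labels range uniformly over all labellings with a fixed total sum. Fixing all triples but one, we see that $\theta$ is equidistributed in $T_3$. Hence $\varphi_3=\eta\circ\theta$ is balanced. □

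## 5. Covers with extra symmetry

Throughout this section $H$ is wide at $p$, and $\mathcal A$ is a coset of $V=V_p(H)$ in $\mathrm{Hom}(H,T_p)$. We put
$$W=W_p(H),\qquad k=|W|,\qquad B=N(H)/H,\qquad b=|B|.$$
By Lemma 2.6, $k\ge3$.

Call $P\in\mathcal A$ *generic* if $P\ne0$ and $N(\ker P)=H$. Let $E$ be the proportion of elements of $\mathcal A$ which are not generic. Let
$$F=\sum_{1\neq\beta\in B}w(\beta)\,\frac{|\{P\in\mathcal A\mid P^\beta=P\}|}{|\mathcal A|},$$
where $w(\beta)=p$ if $p$ divides $|\beta|$, and $w(\beta)=1$ otherwise.

**Theorem 5.1.** $p(E+F)\le1$.

We need three lemmas. Let $\Sigma=S_H\setminus W$, and let $h=2\gamma-2+k\ge1$ be minus its Euler characteristic. Then $V=H^1(\Sigma,\mathbb F_p)$ has dimension $h+1$.

Suppose that $\beta\in B$ has prime order $\ell$. Let $n_\beta$ be its number of fixed points on $\Sigma$, and let $h_\beta$ be minus the Euler characteristic of $\Sigma/\langle\beta\rangle$. Then
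$$h=\ell h_\beta+(\ell-1)n_\beta .$$
We have $h_\beta\ge-1$. If $\ell\ne p$ then $h_\beta\geq0$, by Lemma 2.6(1) applied to the preimage of $\langle\beta\rangle$. An involution $\iota$ acts freely on $W$, so $h_\iota\ge k/2-2$.

**Lemma 5.2.** *Let $c(\beta)$ be the codimension in $V$ of the fixed space of $\beta$.*

*(1) If $\ell=p$, then $c(\beta)\ge h(p-2)/(p-1)$. If also $n_\beta>0$, then $c(\beta)=h+1-(h-h_\beta)/(p-1)$.*

*(2) If $\ell\ne p$ is odd, then $c(\beta)\ge2h/3$, and every other eigenspace has codimension at least $1+h/2$.*

*(3) If $\ell=2$, then $c(\beta)\ge\max(h,k)/2$, and the $(-1)$-eigenspace has codimension $h_\beta+1$.*

*Proof.* The surface $\Sigma$ retracts equivariantly onto a finite connected graph on which $\langle\beta\rangle$ permutes the edges freely and fixes $n_\beta$ vertices. Consider the exact sequence $0\to\mathbb F_p\to C^0\to C^1\to V\to0$ of cochains.

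If $\ell\ne p$, it shows that the eigenvalue 1 has multiplicity $h_\beta+1$, and that every other $\ell$th root of unity has multiplicity $h_\beta+n_\beta=(h-h_\beta)/(\ell-1)$. This gives (2) and (3). For the bound $k/2$, note that the genus does not increase in the quotient.

If $\ell=p$, the fixed space has the same dimension as the space of coinvariants. The latter is the space of edges of the quotient graph, modulo the coboundaries of the vertices which come from free orbits. Its dimension is $h_\beta+n_\beta$ if $n_\beta>0$, and $h_\beta+1$ otherwise. This gives (1). □

**Lemma 5.3.** *Consider the nonzero $P\in\mathcal A$ which are not generic and satisfy $N(\ker P)\cap N(H)=H$. Their number is at most $4h$ if $p\geq5$, and at most $42h$ if $p=3$ and $h\geq2$.*

*Proof.* For such a $P$ let $K=\ker P$. Then $U=H/K$ is a proper self-normalizing subgroup of $A_K$. Choose $H'/K\le A_K$ minimal among the subgroups properly containing $U$.

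By Burnside's theorem $H'/K$ has a normal $p$-complement, on which $U$ acts without fixed points. This complement has $U$-invariant Sylow subgroups, so by minimality $n'=[H':H]$ is a prime power. Also $n'\equiv1\pmod p$. Thus $n'-1\ge p$, and $n'-1\geq10$ if $p=5$.

Since $K$ is the core of $H$ in $H'$, the group $H'$ determines $P$ up to a scalar. Since $H$ is maximal in $H'$, two distinct groups $H'$ meet in $H$.

Let $M$ be the subgroup, possibly of infinite index, generated by those elements of $K$ which have finite order prime to $p$ or are conjugate to a power of $t$. It is the same for all $P\in\mathcal A$. Hence every $H'$ lies in $N=N(M)$, and
$$\sum_{H'}(n'-1)<[N:H].$$

For $J=H$ or $J=N$, let $e_q$ be the order modulo $M$ of the generator in (2.4) at the vertex or face $q$ of $S_J$. Put
$$\delta(J)=2\,\mathrm{genus}(S_J)-2+\sum_q(1-1/e_q).$$
By the Riemann-Hurwitz formula, $\delta(H)=[N:H]\delta(N)$.

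On $S_H$ we have $p\mid e_v$ for $v\in W$, by (3.2). We have $e_f=p$ at the $s$ faces with $P(d_f)\ne0$, and $e_q=1$ at all other points. Therefore
$$0<\delta(H)\le h+s(1-1/p).$$
By Lemma 2.6(2), at least two of the $e_q$ on $S_N$ are divisible by $p$. So $\delta(N)\ge 1/2-2/p$ if $p\ge5$. In any case $\delta(N)\ge1/42$, by Hurwitz's bound.

The $s$ faces come from fixed points of $U$ on $S_K$. Since $U$ is self-normalizing, they lie over distinct points of $S_{H'}$, and each of these points contributes $(n'-1)(1-1/p)$ to the ramification of $S_H\to S_{H'}$. Hence
$$s(1-1/p)\le2+\frac{2\gamma}{n'-1}\le 2+\frac{h-1}3,$$
and so $\delta(H)\le3h$.

If $s>0$, each $H'$ accounts for at most one $P\in\mathcal A$. If $s=0$, it accounts for at most $p-1$, and $\delta(H)\le h$. The number of $P$ is therefore at most
$$\frac{\max(3,p-1)\,h}{\delta(N)\min(n'-1)}.$$
This is at most $4h$ for $p\ge5$, and at most $42h$ for $p=3$. □

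Next we examine the quotient $\Sigma/B$. Let it have genus $\gamma_0$, let it have $\sigma$ punctures, and let its branch points have orders $e_i$. Thus $\sigma$ is the number of orbits of $B$ on $W$.

If $\sigma=1$, Lemma 2.6(2) gives a branch point $w$ which is a vertex. Its order $e$ is odd and divisible by $p|B_v|_p$, where $B_v$ is the stabilizer of $v\in W$. If $\sigma>1$ we put $e=\infty$. The branch points other than $w$ are called the *remaining* points.

We call the quotient *planar* if $\gamma_0=0$ and $\sigma\le2$. If it is not planar, the Riemann-Hurwitz formula gives $h\ge b$, and $h_\iota\ge b/2$ for every involution $\iota$. If it is planar, then
$$\frac hb=-\frac1e+\sum_{\text{remaining}}\Big(1-\frac1{e_i}\Big), \tag{5.4}$$
so there is at least one remaining point. If there is exactly one, then $B$ is generated by two vertex stabilizers, and so has no subgroup of index 2.

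**Lemma 5.5.** *Let $\iota\in B$ be an involution with $h_\iota>0$. Then $h_\iota\ge\frac b2\big(\frac12-\frac1e\big)$, with one possible exception. In the exceptional case the quotient is planar with a single remaining point, of order 2, and $\iota$ is noncentral and conjugate to the monodromy at that point. Then $\iota$ has $j\ge3$ conjugates, and*
$$h_\iota\ge\frac b2\Big(\frac12-\frac1e-\frac1{2j}\Big).$$

*Proof.* We may assume that the quotient is planar. Then $h_\iota=-b/(2e)+\sum R_i$, where $R_i$ is the total ramification of $\Sigma/\langle\iota\rangle\to\Sigma/B$ over the $i$th remaining point.

If $\iota$ is central, this cover is Galois. Each $R_i$ is then $0$ or at least $b/4$, and not all are $0$.

Otherwise let $\iota$ have $j\ge2$ conjugates. A point is fixed by at most one involution, so $\iota$ fixes at most $b/(je_i)$ points over the $i$th point. Hence
$$R_i\ge\frac b2\Big(1-\frac{1+1/j}{e_i}\Big).$$
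Thus $R_i\ge b/8$ always. Moreover $R_i\ge b/4$ if $e_i\ge3$, or if $\iota$ fixes no point over the $i$th point. Only the stated exception is left, and there $j\neq2$ because $B$ has no subgroup of index 2. □

*Proof of Theorem 5.1.* If $b=1$, then $p\geq 5$ and $F=0$. By Lemma 5.3, $pE\le(1+4h)/5^h\le1$. So assume that $b>1$.

An element of $\mathcal A$ which is not generic is either counted in Lemma 5.3, or satisfies $P^\beta=\lambda P$ for some scalar $\lambda$ and some $\beta$ of prime order. For given $\beta$ and $\lambda$, the solutions in $\mathcal A$, if any, form a coset of an eigenspace in $V$. We share the contribution to $E$ of each subgroup of prime order equally among its generators. Lemma 5.2 then gives
$$p(E+F)\le X+Y+\sum_{\beta\ne1}a(\beta),\qquad Y=\sum_{\iota}p^{-h_\iota}.$$
Here $\iota$ runs over the involutions of $B$. We have $X=4h/p^h$ for $p\ge5$, and $X=42h/3^h$ for $p=3$ (where we shall see that $h\geq 7$). Finally,

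- $a(\beta)=\big(p+\frac1{p-1}\big)p^{1-c(\beta')}$ if $\beta$ has a power $\beta'$ of order $p$;
- $a(\beta)=2p^{1-\max(h,k)/2}$ if $|\beta|$ is a power of 2;
- $a(\beta)=\frac32p^{1-\lceil2h/3\rceil}+p^{-\lceil h/2\rceil}$ otherwise.

*Case 1: $p\ge5$.* For $h\geq3$ every $a(\beta)$ is at most $2\cdot5^{1-h/2}$. Terms of the first type are at most $1.05\cdot5^{2-\lceil3h/4\rceil}$. For $h=3,4,5,6$, terms of the first and third types are at most $0.34$, $0.21$, $0.042$, $0.02$ respectively. By (5.4), $b\le10h/3$. Also $b\le2h$ if $\sigma>1$, and $b\le15h/7$ if $b$ is odd.

Suppose that $b$ is odd, so that $Y=0$ and $h\geq2$. If $h=2$, then $b=3$ and $k=4$. Since $h<b$ we get $\sigma=2$, so $H$ is narrow, contrary to assumption. Hence $h\ge3$ and $X\le0.096$.

Let $h=3$ or $4$. The equation $h=7h_\beta+6n_\beta$ has no solution with $h_\beta\ge -1$, so $b=3$ or $5$. If $b=3$, then $\sum a(\beta)\le0.68$. If $b=5$ and $h=3$, then $h_\beta=-1$, so $p=5$. Thus for $b=5$ every term is at most $0.21$, and $\sum a(\beta)\le0.84$. For $h\ge5$ the bounds above give $\sum a(\beta)\le0.54$. The total is less than 1 in each case.

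Suppose that $b$ is even. The size of each orbit on $W$ has the same 2-part as $b$, so $k$ and $h$ are even. If $k=4$, then $H$ is narrow by Lemma 2.6(3). So $k\ge6$, $h\geq 4$ and $X<0.03$.

If $k=6$, there are three orbits of size 2. Then $h\ge b$ and $h_\iota\ge b/2$. As $b\equiv2\pmod4$, there are at most $b/2$ involutions, and so $Y\le0.2$. If $h=4$, then $b=2$ and $\sum a(\beta)\le0.08$. If $h\ge6$, then $\sum a(\beta)\le2h\cdot5^{1-h/2}\le0.48$.

Let $k\ge8$. If $\sigma>1$, Lemma 5.5 gives $h_\iota\ge\max(2,b/6)$, and so $Y\le11/25$. If $\sigma=1$, then $k\ge10$ and $h_\iota\ge\max(3,b/15)$, and so $Y\le44/125$. If $h=6$, then $k=8$ and $b\le12$, so $\sum a(\beta)\le0.22$. If $h\ge8$, then $\sum a(\beta)\le(20h/3)5^{1-h/2}\le0.43$. Again the total is less than 1.

*Case 2: $p=3$.* Now $\sigma=1$, and $h_\iota>0$ since $3\mid k$. Either $3$ divides $|B_v|$, in which case $9\mid e$, or $B_v$ is cyclic of order prime to 6 and not normal. In the second case Sylow's theorem shows that $b\ge60$, with equality only for $B\cong A_5$.

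Every $a(\beta)$ is at most $3.5\cdot3^{1-h/2}$, and $b\le6h$. So if $h\ge14$, then $X+\sum a(\beta)<0.41$. It therefore suffices to show that $h\ge14$ and $Y\le1/2$. We do this except for two groups, which we treat first.

If $b=9$, then $B$ is cyclic and $k=3$. The local monodromies add up to zero, so there is a second branch point of order 9. Hence $h\ge7$ and $X<0.14$. An element $\beta$ of order 3 has $n_\beta>0$ and $h_\beta\ge1$, so $c(\beta)\ge5$. Thus $\sum a(\beta)\le28/81$, and $Y=0$.

If $B\cong A_5$, then $k=12$, $h\ge10$ and $X<0.01$. The involutions have $h_\iota\geq4$, and contribute at most $15(1/81+2/243)<0.31$ in all. The elements of order 3 have $n_\beta>0$ and $h_\beta\ge2$, so $c(\beta)\ge7$, and they contribute less than $0.1$. The elements of order 5 contribute less than $0.15$.

From now on we exclude these two groups. Suppose that $e\ge9$, so that $b=18$, $b=27$ or $b\ge36$.

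- If $b=18$, there is a subgroup of index 2. So $h\ge8b/9=16$, and $h_\iota\ge7b/36>3$.
- If $b=27$, then $h\ge5b/9=15$.
- If $b\ge36$, then $h\ge7b/18\ge14$, and $h_\iota\ge b/9$.

In each case $Y\le35/81$.

Finally suppose that $e=3$, so that $b>60$. Unless the quotient is planar with a single remaining point of order 2, we have $h\ge b/3$ and $h_\iota\ge b/12$, whence $Y\le1/4$. In the excluded case, $B$ is generated by three elements of pairwise coprime orders with product 1. So $B$ is perfect, $b\ge120$, and $h=b/6\ge20$. The exceptional class in Lemma 5.5 has $j\ge5$ elements, since a perfect group has no proper subgroup of index at most 4. On this class $h_\iota\ge b/30\geq4$, and $h_\iota\geq b/15$ if $j\ge15$. Hence $Y\le14/81+b\cdot3^{-b/15}<1/4$. □

## 6. Positivity

We can now prove the main theorem.

*Proof of Theorem 1.2.* By Lemma 2.3, it suffices to show that the coefficients of $nL_n$ have nonnegative real part. Below, $K$ runs over the subgroups of index $n$ in $\Delta$.

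Call $K$ *generic* if $A_K$ has prime order $p$ and $N(K)$ is wide at $p$. For such $K$, let $\rho_K$ be the characteristic function of $1\in A_K$. For all other $K$, let $\rho_K$ be the product of the functions $\rho_U$ of Proposition 4.5, one for each class of $U$. This product is positive, so by (2.1)
$$\sum_K\sum_{z\in A_K}\rho_K(z)[K,z]=\sum_{K\text{ generic}}[K,1]+(\text{a positive element}). \tag{6.1}$$

We compare the left side of (6.1) with Proposition 3.3, one packet at a time. Each discrepancy will be charged to a triple $(H,p,\mathcal A)$ as in Section 5.

If $\pi$ is empty, the packet has one member, and $\rho_K(z)=1=\varepsilon(\mathcal P)$.

Suppose next that $r=p$ is prime and that $H$ is wide at $p$. The packet is $\mathcal A\setminus\{0\}$ for a coset $\mathcal A$ of $V_p(H)$. Here $\rho_K(z)$ is $0$ if $P$ is generic, and $1$ otherwise. Hence
$$\varepsilon(\mathcal P)-\sum_{\mathcal P}\rho_K(z)=-E|\mathcal A|.$$
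We charge this error to $(H,p,\mathcal A)$.

In every other packet no $K$ is generic. For each $p\in\pi$ we choose a balanced function $\varphi_p$ on $\mathcal A_p$, as follows.

- For $p\ge5$ we choose one function for the whole packet. It is the function of Proposition 4.5(3) if $p$ is narrow for some member, and any function (4.4) otherwise.
- For $p=3$ we make a choice for each value of the other components of $P$. We take the function of Proposition 4.5(2) if 3 is narrow, and any function (4.4) if 3 is wide.

Put $\rho^*(K,z)=\prod_{p\in\pi}\varphi_p(P_p)$. The sum of a balanced function over $\mathcal A_p\setminus\{0\}$ is $-1$ if $0\in\mathcal A_p$, and $0$ otherwise. Summing first over $P_3$, if $3\in\pi$, and then over the other components, we obtain
$$\sum_{\mathcal P}\rho^*(K,z)=\varepsilon(\mathcal P).$$

On the other hand, $\rho_K(z)$ is the product of the $\varphi_p(P_p)$ over the narrow primes only. Thus $\rho^*(K,z)=\rho_K(z)$ if no prime is wide for $(K,z)$. Otherwise let $p$ be the least wide prime. The product of the factors at the wide primes lies in $[-1/(p-1),1]$, so
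$$|\rho^*(K,z)-\rho_K(z)|\le\frac p{p-1}.$$
Let $P'$ be the restriction of $P$ to $H^{(p)}$; it maps onto $T_p$ with kernel $K$. We charge this error to $(H^{(p)},p,\,P'+V_p(H^{(p)}))$.

Since $r\ne p$ here, the image $\beta$ of $z$ in $N(H^{(p)})/H^{(p)}$ is nontrivial, and it fixes $P'$. Given $P'$ and $\beta$, the element $z$ is one of the $p$ lifts of $\beta$ to $A_K$, and it satisfies $P'(z^{|z|/p})=1/p$. If $p\nmid|\beta|$, this determines $z$. So there are at most $w(\beta)$ choices for $z$.

Now fix a triple $(H,p,\mathcal A)$. The errors charged to it have total absolute value at most
$$\Big(E+\frac p{p-1}F\Big)|\mathcal A|\le\frac{(1-E)|\mathcal A|}{p-1}, \tag{6.2}$$
by Theorem 5.1. They multiply classes $[g,z]$ in which $g$ has one and the same cycle type, because that type depends only on $H$ and the values of the elements of $\mathcal A$ on the $d_f$.

Each generic $K$ is the kernel of exactly $p-1$ generic homomorphisms $N(K)\to T_p$, where $p=|A_K|$. We may therefore distribute the sum $\sum_{K\text{ generic}}[K,1]$ in (6.1) among the triples so that $(H,p,\mathcal A)$ receives
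$$\frac{(1-E)|\mathcal A|}{p-1}\,[g,1].$$
By (6.2) and (2.2), this term together with the errors charged to the triple has coefficients with nonnegative real part. Hence the same is true of $nL_n$. □

**Corollary 6.3.** *Let $G$ be a direct product of symmetric and alternating groups, and let $m$ be odd. Then $\nu_m(V)\ge0$ for every simple $D(G)$-module $V$.*

*Proof.* As $m$ is odd, every $m$th root in $S_n$ of an even permutation is even. So for $g\in A_n$, the function $N_g$ for $A_n$ is the restriction of the function $N_g$ for $S_n$, and is therefore positive. The function $N_g$ for a direct product is the product of the functions for the factors. □

Proposition 3.3 also gives a result with no restriction on $m$.

**Proposition 6.4.** *Suppose that the cycles of $g\in S_n$, including the fixed points, have distinct lengths. Then $\nu_m(g,\chi)\ge0$ for all $m$ and all $\chi$.*

*Proof.* For $j>1$ the operator $\psi_j$ produces repeated cycle lengths. So the part of $Z$ belonging to $g$ is a sum of products of parts of $L$ whose cycle types have distinct lengths. It suffices to show that these parts are positive.

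In a packet of such a type we have $0\notin\mathcal A_p$ for $p\in\pi$, since otherwise every cycle length would occur a multiple of $p$ times. Thus $\varepsilon(\mathcal P)$ is 1 if $\pi$ is empty, and 0 otherwise.

The group $A_K$ preserves each cycle of $t$ on $\Delta/K$ and acts freely on it, so it is cyclic. Whether a prime $p$ dividing $|z|$ lies in $\pi$ depends only on the subgroup of order $p$ of $A_K$. Hence the $z$ with $\pi$ empty form a subgroup of $A_K$. Its characteristic function is positive, and the result follows from Proposition 3.3 and (2.1). □

**Remark 6.5.** Theorem 1.2 and [KMM, Theorem 6.3] together leave open only the even values $m\ge4$. The formula of Section 3 holds for these as well. However, Sections 4 and 5 use repeatedly that involutions fix no vertices, and the labelling of triples in Proposition 4.5 has no analogue for pairs at the prime 2. We have not been able to remove these restrictions.
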